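\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3.0cm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
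\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Diag}{Diag}

\title{The Kesten--Stigum threshold\\ for block Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block Markov chain (BMC) moves on $n$ states that are divided into $K$ hidden clusters. Spectral norm bounds show that the clusters can be found from a path of length $T_n=\omega(n)$. This paper treats the critical scale $T_n\sim\lambda n$, in the hard case where all states are visited equally often. We identify an explicit threshold $\lambda_*$ and prove that if $\lambda>\lambda_*$, then a polynomial-time algorithm that knows none of the parameters finds a partition correlated with the clusters. This holds for every $K$ and without reversibility. For two clusters of equal size, no estimator succeeds when $\lambda\le\lambda_*$. For general $K$, we show that $\lambda_*$ is the exact threshold for low-degree tests, and that it is the information-theoretic threshold up to a factor that depends only on the cluster sizes. The main tool is a Kesten--Stigum theorem for general sums of i.i.d.\ random matrices, whose assumptions involve only the mean and the covariance.
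\end{abstract}

\section{Introduction}

Community detection in random graphs has two rather different regimes. When the average degree diverges, the adjacency matrix is close to its expectation in spectral norm, at least after the vertices of highest degree are removed \cite{FO}. Its leading eigenvectors then classify almost every vertex correctly. When the average degree stays bounded, a positive fraction of errors is unavoidable. The question then becomes whether one can do better than guessing.

For the stochastic block model (SBM) the answer is a phase transition. Suppose that every vertex has expected degree $c$, and let $\theta$ be the second eigenvalue of the transition matrix between the clusters. Decelle, Krzakala, Moore and Zdeborov\'a \cite{DKMZ} predicted that efficient algorithms beat guessing precisely above the \emph{Kesten--Stigum threshold} $c\theta^2=1$. For two symmetric clusters this was proven by Massouli\'e \cite{Mas} and by Mossel, Neeman and Sly \cite{MNS15,MNS18}. Algorithms for more clusters were given in \cite{BLM,AS}, and a matching lower bound for low-degree polynomials in \cite{HS}.

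The block Markov chain (BMC) of Sanders, Prouti\`ere and Yun \cite{SPY} is the counterpart of the SBM for sequential data. One observes a single path of length $T_n$ of a Markov chain on $n$ states, so that the observed edges are dependent. Let $\hat N$ be the matrix of transition counts. Sanders and Senen-Cerda \cite{SSC} proved that $\hat N$, after trimming, lies within $O_{\PP}(\sqrt{T_n/n})$ of its expectation when $T_n=\omega(n)$. The expectation has norm of order $T_n/n$. Their result thus describes the first regime, and it points to $T_n\asymp n$ as the scale at which the clusters should disappear. A norm bound with an unspecified constant cannot locate that transition. Locating it is the purpose of this paper.

\subsection{BMCs}

Let $[n]=\cV_1\cup\dots\cup\cV_K$ be a partition into clusters, and write $\sigma(x)$ for the cluster of state $x$. Given a stochastic matrix $p\in\R^{K\times K}$, the BMC has transition matrix
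\begin{equation}
 P_{x,y}=\frac{p_{\sigma(x),\sigma(y)}}{|\cV_{\sigma(y)}|}\quad\text{for}\quad x,y\in[n].
\end{equation}
We denote the stationary distributions of $p$ and $P$ by $\pi$ and $\Pi$. The observation is a stationary path $X_0,\dots,X_{T_n}$. Equivalently, $S_t=\sigma(X_t)$ is a stationary chain with transition matrix $p$, and given this chain the $X_t$ are independent and uniform on $\cV_{S_t}$.

\begin{assumption}\label{ass}
The number $K\ge2$, the matrix $p$ and the probability vector $\alpha\in\R^K$ do not depend on $n$. All entries of $p$ and $\alpha$ are positive. Furthermore, $|\cV_k|=\alpha_kn+O(1)$ and $T_n/n\to\lambda\in(0,\infty)$.
\end{assumption}

We do not require $p$ to be reversible or to have full rank. Our notion of success is that of \cite{AS}.

\begin{definition}
The \emph{separation} of a set $\cU\subseteq[n]$ is
\[
 \sep(\cU)=\max_{k,l\in[K]}\Bigl(\frac{|\cU\cap\cV_k|}{|\cV_k|}-\frac{|\cU\cap\cV_l|}{|\cV_l|}\Bigr).
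\]
An estimator $\hat\cU$ achieves \emph{weak recovery} if $\PP[\sep(\hat\cU)\ge\epsilon]\to1$ for some $\epsilon>0$ independent of $n$.
\end{definition}

If $\pi\ne\alpha$, then weak recovery is easy for every $\lambda>0$. Indeed, the path makes $(\pi_k+o_\PP(1))T_n$ independent uniform visits to $\cV_k$, and so it covers a fraction $1-\e^{-\lambda\pi_k/\alpha_k}+o_\PP(1)$ of that cluster. The set of visited states therefore achieves weak recovery. What remains is the case $\pi=\alpha$, in which we call the BMC \emph{balanced}.

\subsection{The threshold in BMCs}

Choose an orthonormal basis $\phi_1,\dots,\phi_{K-1}$ of the functions of mean zero in $L^2(\pi)$. Let $q$ be the matrix of $p$ in this basis, so that $q_{ij}=\E[\phi_i(S_0)\phi_j(S_1)]$. For $\tau\ge1$, set $q_\tau=q^\tau$ and $q_{-\tau}=(q^\tau)^\T$. Define
\begin{equation}\label{eq:threshold}
 \cK=\sum_{\tau\ne0}q_\tau\otimes q_\tau=(I-q\otimes q)^{-1}+(I-q^\T\otimes q^\T)^{-1}-2I
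 \qquad\text{and}\qquad
 \lambda_*=\frac1{\|\cK\|}.
\end{equation}
The series converges because $p$ is positive, and $\lambda_*\in(0,\infty]$ does not depend on the basis.

We start with the lower bounds. For these, $\sigma$ is drawn uniformly among the assignments with the prescribed cluster sizes. Let $\QQ$ denote the law under which $X_0,\dots,X_{T_n}$ are independent and uniform on $[n]$. A function of the path has \emph{degree at most $D$} if it is a sum of functions that each depend on at most $D$ of the $X_t$. This includes every polynomial of degree at most $D/2$ in the entries of $\hat N$.

\begin{proposition}\label{prop:lower}
Consider a balanced BMC that satisfies Assumption~\ref{ass}.
\begin{enumerate}[label=(\alph*)]
 \item If $\lambda<\alpha_{\min}^3\lambda_*/(2K)$, then every estimator satisfies $\sep(\hat\cU)=o_\PP(1)$.
 \item If $\alpha=(\frac12,\frac12)$, then the same holds for all $\lambda\le\lambda_*$.
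 \item If $\lambda<\lambda_*$, then there exist constants $\mathfrak c,\mathfrak C>0$ such that for all sufficiently large $n$, every function $f$ of degree at most $\mathfrak cn$ satisfies $|\E_\PP[f]|\le\mathfrak C\,\E_\QQ[f^2]^{1/2}$.
\end{enumerate}
\end{proposition}

Our main result is that $\lambda_*$ is attained.

\begin{theorem}\label{thm:main}
There is a randomized algorithm, whose only inputs are $n$ and the path, such that the following holds for every balanced BMC that satisfies Assumption~\ref{ass} with $\lambda>\lambda_*$.
\begin{enumerate}[label=(\alph*)]
 \item For every assignment $\sigma$, the algorithm achieves weak recovery, and with probability $1-o(1)$ it stops after $n^{O(1)}$ operations.
 \item There are functions $f_n$ of degree $O(\ln n)$ such that $\E_\PP[f_n]/\E_\QQ[f_n^2]^{1/2}\to\infty$.
\end{enumerate}
\end{theorem}

If $p$ is reversible and $\theta$ is its second eigenvalue in absolute value, then diagonalizing $q$ gives
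\begin{equation}\label{eq:reversible}
 \lambda_*=\frac{1-\theta^2}{2\theta^2}.
\end{equation}
Together with Proposition~\ref{prop:lower}(b), this settles the basic case completely.

\begin{corollary}
Let $\alpha=(\frac12,\frac12)$ and $p_{1,1}=p_{2,2}=(1+\theta)/2$ with $|\theta|<1$. Weak recovery is possible if and only if
\[
 (2\lambda+1)\theta^2>1,
\]
and it is then possible in polynomial time.
\end{corollary}

An SBM with $\lambda n$ independent edges has its threshold at $\lambda=1/(2\theta^2)$. By \eqref{eq:reversible}, the dependence along a path is worth $n/2$ edges. As $|\theta|\to1$, clusters become detectable from paths that miss all but a small fraction of the states. Without reversibility, neither the eigenvalues nor the singular values of $p$ determine $\lambda_*$; see Example~\ref{ex}.

Theorem~\ref{thm:main}(a) remains true if only $\hat N$ is observed. This matrix determines $X_0$ unless $X_0=X_{T_n}$, which has probability $O(1/n)$. Given $X_0$ and $\hat N$, all compatible paths are equally likely, and one of them can be sampled in polynomial time \cite{KMUW}.

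Two limitations should be noted. The exponent in the running time depends on the model. Also, for general $K$ we do not prove that all efficient algorithms fail below $\lambda_*$. We prove that low-degree tests fail, and that any algorithm for weak recovery would yield a consistent test (Section~\ref{sec:score}).

\subsection{A Kesten--Stigum theorem for sums of random matrices}\label{sec:general}

The proof of Theorem~\ref{thm:main} rests on a result that makes no reference to graphs or Markov chains. Let $A_1,\dots,A_m$ be i.i.d.\ real symmetric $d\times d$ matrices with square-integrable entries. Write $\tilde A_i=A_i-\E A_i$, and let
\begin{equation}\label{eq:parameters}
 M=m\,\E A_1,\qquad \cS(H)=m\,\E[\tilde A_1H\tilde A_1],\qquad v^2=m\sup_{\|H\|_\F=1}\Var[\tr(HA_1)].
\end{equation}
We want to learn about the leading eigenvectors of $M$. When the data are sparse, rare local configurations dominate the spectrum of $\sum_iA_i$. We therefore use the unbiased estimator of $M^\ell$ given by
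\begin{equation}\label{eq:W}
 W=\frac{m^\ell}{(m)_\ell}\sum_{i_1,\dots,i_\ell\text{ distinct}}A_{i_1}A_{i_2}\cdots A_{i_\ell},
 \qquad\text{where}\quad (m)_\ell=m(m-1)\cdots(m-\ell+1).
\end{equation}

\begin{theorem}\label{thm:general}
Consider a sequence of such models with $d\to\infty$, $1\le\ell=O(\ln d)$ and $m\ge\ell^2$. Suppose that $\rank(M)=O(1)$, that $v=o(1/\ln^3d)$, and that there are constants $\mathfrak s,\nu>0$ such that $\|\cS^j(I)\|\le\mathfrak s\nu^j$ for all $j\ge0$. For every $\rho>\sqrt\nu$ there is a constant $\mathfrak C$ such that the following holds for all sufficiently large $d$.
\begin{enumerate}[label=(\alph*)]
 \item We have $\E W=M^\ell$ and $\E\|W\|_\F^2\le\mathfrak C(\|M\|^{2\ell}+d\rho^{2\ell})$.
 \item A randomized algorithm with $m\,d^{O(1)}$ operations computes a symmetric matrix $\hat W$ such that $\E\|\hat W-W\|_\F^2\le\mathfrak Cd^{-1}(\|M\|^{2\ell}+d\rho^{2\ell})$.
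\end{enumerate}
\end{theorem}

Thus, if $\liminf\|M\|^2>\nu$ and $\ell$ is a large multiple of $\ln d$, then the correlation between $W$ and $M^\ell$ stays bounded away from zero. This inequality between $\|M\|^2$ and $\nu$ is the general form of the Kesten--Stigum condition. It requires no independence between entries, no local tree structure, and no moments beyond the second.

The idea is that the second moment of $W$ depends only on the mean and covariance of $A_1$. Up to a factor $2$, it equals the second moment of $(M+Z)^\ell$ for a \emph{complex} Gaussian matrix $Z$. That matrix has no rare local configurations, and free probability shows that its spectral radius is at most $\sqrt\nu+o(1)$. This replaces the enumeration of overlapping paths on which earlier proofs of Kesten--Stigum bounds are based.

\subsection{Related literature}

Consistent clustering in BMCs for $T_n=\omega(n)$ was established in \cite{SPY}. The optimal order of the underlying norm bound is due to \cite{SSC}, and estimation of $K$ in the same regime is treated in \cite{VCS}. For longer paths, the limiting singular value distribution and the sharp constant in the norm are studied in \cite{SVW,VWS}. These works do not cover $T_n=O(n)$. Huang, Kakade, Kong and Valiant \cite{HKKV} showed that linear sample sizes are the right order for learning certain low-rank models, including hidden Markov models with two hidden states. They did not determine a sharp constant.

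Beyond the SBM, Kesten--Stigum bounds have been attained for hypergraph block models \cite{SZ,FSZ}, and a general criterion for planted models with independent factors is given in \cite{LMR}. Sums over self-avoiding walks were introduced to the subject in \cite{Mas,MNS18}. Hopkins and Steurer \cite{HS} evaluated them by color coding \cite{AYZ}, and Theorem~\ref{thm:general}(b) is a version of that technique. The same approach handles heavy-tailed noise with independent entries \cite{DHS}. Products over distinct samples were used for spectrum estimation in \cite{KV}.

Our comparison with a Gaussian matrix combines Hoeffding's decomposition of $U$-statistics \cite{Hoe,DM} with the Segal--Bargmann isometry \cite{Jan}. The Gaussian matrix is controlled by a theorem of Bandeira, Boedihardjo and Van Handel \cite{BBvH}. Han \cite{Han} applied their theory to outliers of non-Hermitian matrices, and our treatment of the low-rank part is in the spirit of \cite{Tao}. The universality principles of \cite{BvH,VWS} also pass to Gaussian matrices, but for count matrices they require $T_n/n$ to grow polylogarithmically.

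The lower bounds use the second moment method of \cite{MNS15,BMNN} and the coordinate degree framework of \cite{Kun}. Reducing testing to recovery with held-out data follows \cite{DHSS}.

\paragraph{Structure.} Section~\ref{sec:properties} turns the path into a sequence of i.i.d.\ matrices and describes their mean and covariance. Section~\ref{sec:W} proves Theorem~\ref{thm:general} and can be read on its own. Theorem~\ref{thm:main} is proven in Section~\ref{sec:main}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}.

\section{Properties of BMCs}\label{sec:properties}

From here on the BMC is balanced and satisfies Assumption~\ref{ass}.

\paragraph{Notation.} The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_\F$. In a matrix identity, $o(1)$ stands for a matrix whose spectral norm tends to zero. The letters $c,C$ denote positive constants that do not depend on $n$ and may change between lines. Let $J=I-\mathbf1\mathbf1^\T/n$, and let $P^*_{x,y}=\Pi_yP_{y,x}/\Pi_x$ be the time reversal of $P$. Running times count arithmetic operations and symmetric eigendecompositions.

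\subsection{Asymptotic properties of \texorpdfstring{$P$}{P}}

\begin{lemma}\label{lem:P}
There are constants $0<\mathfrak p_1<1<\mathfrak p_2$ such that for large $n$, $\mathfrak p_1/n\le P_{x,y}\le\mathfrak p_2/n$. Moreover, $\Pi_x=1/n+O(n^{-2})$ and $\rank(P)=O(1)$. Finally, $JPJ=\Psi q\Psi^\T+o(1)$ for a matrix $\Psi$ with $\Psi^\T\Psi=I+o(1)$.
\end{lemma}

\begin{proof}
The first claims follow from $\Pi_x=\pi_{\sigma(x)}/|\cV_{\sigma(x)}|$ and $\pi=\alpha$. With $\phi=(\phi_1,\dots,\phi_{K-1})^\T$ we have $p_{k,l}=\pi_l(1+\phi(k)^\T q\phi(l))$. Let $\Psi$ have rows $\phi(\sigma(x))^\T/\sqrt n$. Then $P=\mathbf1\mathbf1^\T/n+\Psi q\Psi^\T+o(1)$, $J\Psi=\Psi+o(1)$ and $\Psi^\T\Psi=I+o(1)$.
\end{proof}

We identify $\cK$ with the self-adjoint map $\Omega\mapsto\sum_{\tau\neq0}q_\tau\Omega q_\tau^\T$ on square matrices. It preserves positive semidefiniteness.

\begin{example}\label{ex}
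Let $K=3$, let $\alpha$ be uniform, and let $q=\bigl(\begin{smallmatrix}0&a\\b&0\end{smallmatrix}\bigr)$ with $0\le b<a<1/2$. Since $q^2=abI$, summing the series shows that $I$ is an eigenvector of $\cK$. By positivity its eigenvalue is $\|\cK\|$, and this gives
\[
 \lambda_*=\frac{1-a^2b^2}{a^2+b^2+2a^2b^2}.
\]
For $b=0$ all nontrivial eigenvalues of $p$ vanish, and yet $\lambda_*=1/a^2$ is finite. The reversible chain with $q=\Diag(a,b)$ has the same singular values, but its threshold is $(1-a^2)/(2a^2)$.
\end{example}

\subsection{Independent blocks}\label{sec:blocks}

Lemma~\ref{lem:P} implies that for distinct times $t_1,\dots,t_j$,
\begin{equation}\label{eq:density}
 \PP[X_{t_1}=x_1,\dots,X_{t_j}=x_j]\le(\mathfrak p_2/n)^j.
\end{equation}
By Doeblin's argument, it also implies that each row of $P^t$ is within $(1-\mathfrak p_1)^t$ of $\Pi$ in total variation.

Cut the path into \emph{blocks} of $b=\lceil\ln^4n\rceil$ consecutive times, and discard $\lceil\ln^3n\rceil$ times between successive blocks. The joint law of the blocks is then within total variation distance
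\begin{equation}\label{eq:TV}
 T_n(1-\mathfrak p_1)^{\ln^3n}\le\e^{-c\ln^3n}
\end{equation}
of the law of independent stationary paths. \emph{We treat the blocks as independent} in the rest of this section and in Section~\ref{sec:main}. This changes probabilities by $o(1)$.

We set aside $2m'$ blocks for validation, where $m'=\lceil n^{3/4}\rceil$. The number $m$ of remaining blocks satisfies $mb/n\to\lambda$.

\subsection{Lagged count matrices}

The matrix $\hat N$ counts pairs of states that are one step apart. To reach $\lambda_*$ we count pairs at several lags, and we weight each lag by a matrix.

\begin{definition}
A \emph{filter} $w$ consists of an integer $r\ge1$ and matrices $w_\tau\in\R^{r\times r}$ for $\tau\in\mathbb Z$, such that $w_0=0$ and $w_{-\tau}=w_\tau^\T$. The number of nonzero $w_\tau$ must be finite and positive. We set
\[
 \mu(w)=\lambda\Bigl\|\sum_{\tau\neq0}q_\tau\otimes w_\tau\Bigr\|
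 \qquad\text{and}\qquad
 \nu(w)=\lambda\Bigl\|\sum_{\tau\neq0}w_\tau\otimes w_\tau\Bigr\|.
\]
\end{definition}

Fix a filter, and let $d=nr$ and $\cJ=J\otimes I_r$. For each block $i\in[m]$, define the symmetric $d\times d$ matrices
\begin{equation}\label{eq:A}
 B_i=\sum_{s,t\in\text{block }i}e_{X_s}e_{X_t}^\T\otimes w_{t-s}
 \qquad\text{and}\qquad A_i=\cJ B_i\cJ.
\end{equation}
Let $M$, $\cS$ and $v$ be as in \eqref{eq:parameters}. The next lemma is proven in Appendix~\ref{app}.

\begin{lemma}\label{lem:moments}
The following holds for every fixed filter.
\begin{enumerate}[label=(\alph*)]
 \item The matrix $M$ has bounded rank and entries $O(1/n)$. Moreover, $\|M\|\to\mu(w)$ and
 \begin{equation}\label{eq:M}
  M=\lambda\sum_{\tau\ge1}\bigl(JP^\tau J\otimes w_\tau+J(P^*)^\tau J\otimes w_\tau^\T\bigr)+o(1).
 \end{equation}
 \item We have $v^2=O(b/n)$.
 \item For every $\nu>\nu(w)$ there is a constant $\mathfrak s$ such that for large $n$ and all $j\ge0$, $\|\cS^j(I)\|\le\mathfrak s\nu^j$.
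\end{enumerate}
Under $\QQ$, parts (b) and (c) hold as well, and $M=0$.
\end{lemma}

If we truncate the sequence $(q_\tau)_{\tau\ne0}$ at a large lag and approximate its entries by rationals, then both $\mu(w)$ and $\nu(w)$ are as close to $\lambda/\lambda_*$ as we wish. Consequently,
\begin{equation}\label{eq:goodfilter}
 \text{if }\lambda>\lambda_*,\text{ then some filter with rational entries satisfies }\mu(w)^2>\nu(w).
\end{equation}

\subsection{Validation}\label{sec:score}

For $\cU\subseteq[n]$, let $f_\cU(x)=\ind{x\in\cU}-|\cU|/n$ and
\begin{equation}
 \cE(\cU)=n\sum_{x\in[n]}\Pi_x^2\bigl((Pf_\cU)(x)^2+(P^*f_\cU)(x)^2\bigr).
\end{equation}
The values of $Pf_\cU$ and $P^*f_\cU$ are convex combinations of the averages of $f_\cU$ over the clusters. Each of these averages is at most $\sep(\cU)$ in absolute value. Hence, for large $n$,
\begin{equation}\label{eq:Esep}
 \cE(\cU)\le3\sep(\cU)^2.
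\end{equation}
We can estimate $\cE(\cU)$ without knowing the model. Let $(Y_i,Y_i')$ be the first two states of validation block $i\in[2m']$, and define
\[
 \hat\cE(\cU)=\frac n{m'^2}\sum_{i\le m'<j}\Bigl(\ind{Y_i=Y_j}f_\cU(Y_i')f_\cU(Y_j')+\ind{Y_i'=Y_j'}f_\cU(Y_i)f_\cU(Y_j)\Bigr).
\]

\begin{lemma}\label{lem:score}
If $\cU$ is independent of the validation blocks, then $\hat\cE(\cU)=\cE(\cU)+o_\PP(1)$.
\end{lemma}

\begin{proof}
Condition on $\cU$. Then $\hat\cE(\cU)$ is a two-sample $U$-statistic with mean $\cE(\cU)$. By \eqref{eq:density}, its kernel has second moment $O(n)$, and the conditional mean of the kernel given either argument is $O(1)$. The variance is therefore $O(1/m'+n/m'^2)=o(1)$.
\end{proof}

Under $\QQ$, the same argument gives $\hat\cE(\cU)=o_\PP(1)$. If $p$ has full rank, as is assumed in \cite{SSC}, then also $\cE(\cU)\ge c\sep(\cU)^2$. In that case any algorithm for weak recovery yields a consistent test between $\PP$ and $\QQ$ that uses $o(n)$ additional steps: run it, and compare $\hat\cE(\hat\cU)$ with a small constant.

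\section{Bounding the norm of \texorpdfstring{$W$}{W}}\label{sec:W}

Throughout this section we work under the assumptions of Theorem~\ref{thm:general}.

\subsection{Passing to a complex Gaussian matrix}

Diagonalizing the covariance of $A_1$ gives finitely many real symmetric matrices $G_a$ such that $m\,\E[\tilde A_1\otimes\tilde A_1]=\sum_aG_a\otimes G_a$. For all complex $H$, we then have
\begin{equation}\label{eq:Ga}
 \cS(H)=\sum_aG_aHG_a\qquad\text{and}\qquad\sum_a|\tr(G_aH)|^2\le v^2\|H\|_\F^2.
\end{equation}
Let $g_a,g_a'$ be independent standard Gaussian variables, and define
\[
 Z=\sum_a\zeta_aG_a\qquad\text{where}\quad\zeta_a=\frac{g_a+\ii g_a'}{\sqrt2}.
\]
Note that $Z$ is not Hermitian.

Let $\Sym(H_1,\dots,H_\ell)$ be the average of the $\ell!$ products of $H_1,\dots,H_\ell$ in all possible orders. This map is symmetric and multilinear, and $W$ is the average of $\Sym(mA_{i_1},\dots,mA_{i_\ell})$ over distinct indices. Substituting $mA_i=M+m\tilde A_i$ gives $W=\sum_{j=0}^\ell W^{(j)}$, where
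\begin{equation}\label{eq:Wj}
 W^{(j)}=\binom\ell j\binom mj^{-1}\sum_{i_1<\dots<i_j}\Sym(m\tilde A_{i_1},\dots,m\tilde A_{i_j},M,\dots,M).
\end{equation}
Terms with different index sets are orthogonal for the inner product $\E\tr(H^\T H')$, by independence and centering. Let
\[
 \omega_j=\sum_{a_1,\dots,a_j}\|\Sym(G_{a_1},\dots,G_{a_j},M,\dots,M)\|_\F^2.
\]

\begin{lemma}\label{lem:isometry}
We have
\[
 \E\|(M+Z)^\ell\|_\F^2=\sum_{j=0}^\ell\binom\ell j^2j!\,\omega_j
 \qquad\text{and}\qquad
 \E\|W\|_\F^2=\sum_{j=0}^\ell\frac{m^j}{(m)_j}\binom\ell j^2j!\,\omega_j.
\]
In particular, $\E\|W\|_\F^2\le2\,\E\|(M+Z)^\ell\|_\F^2$.
\end{lemma}

\begin{proof}
Expand $(M+Z)^\ell=\sum_j\binom\ell j\Sym(Z,\dots,Z,M,\dots,M)$, where the $j$th term has $j$ copies of $Z$. By Wick's formula, $\E[\zeta_{a_1}\cdots\zeta_{a_j}\overline{\zeta_{a'_1}\cdots\zeta_{a'_{j'}}}]$ vanishes if $j\ne j'$. If $j=j'$, it counts the permutations that carry one index sequence to the other. The first identity follows because $\Sym$ is symmetric.

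The covariance of $m\tilde A_i$ is $m\sum_aG_a\otimes G_a$. Each of the $\binom mj$ orthogonal summands in \eqref{eq:Wj} therefore has second moment $m^j\omega_j$, which gives the second identity. Finally, $(m)_j/m^j\ge1-j^2/(2m)\ge1/2$.
\end{proof}

\subsection{Bounding the powers of \texorpdfstring{$Z$}{Z}}

We use the following theorem of \cite{BBvH}, which is also contained in \cite[Thm.~2.2]{BCSvH}. \emph{Let $H=H_0+\sum_ag_aH_a$, where the $H_a$ are deterministic Hermitian matrices of dimension $d'\ge2$ and the $g_a$ are independent standard Gaussian variables. Let $H_{\mathrm{free}}=H_0\otimes1+\sum_aH_a\otimes s_a$, where the $s_a$ form a free semicircular family. Set $\sigma_H^2=\|\sum_aH_a^2\|$ and $v_H^2=\sup_{\|E\|_\F=1}\sum_a|\tr(H_aE)|^2$. Then, for a universal constant $C$ and all $t\ge0$,}
\begin{equation}\label{eq:BBvH}
 \PP\Bigl[\spec(H)\subseteq\spec(H_{\mathrm{free}})+C\bigl(\sqrt{v_H\sigma_H}\,(\ln d')^{3/4}+v_Ht\bigr)[-1,1]\Bigr]\ge1-\e^{-t^2}.
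\end{equation}

\begin{lemma}\label{lem:powers}
Let $\rho_0>\sqrt\nu$ and $2\le\beta=O(\ln d)$. For large $d$ and all $j\le\ell$:
\begin{enumerate}[label=(\alph*)]
 \item $(\E\|Z^j\|^\beta)^{1/\beta}\le C\rho_0^j$.
 \item If $j\ge1$ and $x,y\in\R^d$ are unit vectors, then $(\E|x^\T Z^jy|^\beta)^{1/\beta}\le C\sqrt\beta\,v\,j\rho_0^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v>0$, since otherwise $Z=0$.

\emph{Step 1: The free model.} Let $Z_{\mathrm{free}}=\sum_aG_a\otimes(s_a+\ii s_a')/\sqrt2$. Realize the semicircular family on a full Fock space as $s_a=l(e_a)+l(e_a)^*$ and $s_a'=l(e_a')+l(e_a')^*$. Here the vectors $e_a,e_a'$ are orthonormal, and the creation operators are linear in their argument and satisfy $l(f)^*l(f')=\langle f,f'\rangle1$. The vectors $f_a^\pm=(e_a\pm\ii e_a')/\sqrt2$ are orthonormal too. With $L_\pm=\sum_aG_a\otimes l(f_a^\pm)$, it follows that
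\[
 Z_{\mathrm{free}}=L_++L_-^*,\qquad L_-^*L_+=0,\qquad (L_\pm^j)^*L_\pm^j=\cS^j(I)\otimes1.
\]
Thus $\|L_\pm^j\|\le\sqrt{\mathfrak s}\,\nu^{j/2}$, and $z-Z_{\mathrm{free}}=z(1-L_-^*/z)(1-L_+/z)$ for $z\neq0$. Inverting both factors by Neumann series, we find a constant $\delta>0$ such that
\begin{equation}\label{eq:freeresolvent}
 \|Z_{\mathrm{free}}\|\le C
 \qquad\text{and}\qquad
 \|(z-Z_{\mathrm{free}})^{-1}\|\le\frac1{4\delta}\quad\text{for all }|z|\ge\rho_0.
\end{equation}

\emph{Step 2: Proof of (a).} Apply \eqref{eq:BBvH} to
\[
 H=\begin{pmatrix}0&Z-z\\(Z-z)^*&0\end{pmatrix}.
\]
Its eigenvalues are plus and minus the singular values of $Z-z$. We have $\sigma_H=O(1)$ and $v_H\le2v$, so the first error term in \eqref{eq:BBvH} is $o(1)$. Taking $z=0$ gives
\begin{equation}\label{eq:normZ}
 \PP[\|Z\|>C+Cvt]\le\e^{-t^2}\quad\text{for}\quad t\ge0.
\end{equation}
For fixed $|z|\ge\rho_0$, \eqref{eq:freeresolvent} shows that $H_{\mathrm{free}}$ has no spectrum in $(-4\delta,4\delta)$. The smallest singular value of $Z-z$ is thus at least $2\delta$ with probability at least $1-\e^{-c/v^2}$.

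Let $C_0>\rho_0$ be a large constant, and take a union bound over a $\delta$-net of the annulus $\rho_0\le|z|\le C_0$. We obtain an event $\mathcal G$ with $\PP[\mathcal G^{\mathrm c}]\le C\e^{-c/v^2}$ on which $\|Z\|\le C_0$, and on which $\|(z-Z)^{-1}\|\le1/\delta$ throughout the annulus. On $\mathcal G$ all eigenvalues of $Z$ lie in $|z|<\rho_0$. Cauchy's formula on the circle $|z|=\rho_0$ then gives $\|Z^j\|\le\rho_0^{j+1}/\delta$ for every $j$.

Since $v^2\beta\ell\to0$, \eqref{eq:normZ} implies that $\E\|Z\|^{2\beta j}\le C^{2\beta j}$ for $j\le\ell$. By Cauchy--Schwarz,
\[
 \bigl(\E[\|Z^j\|^\beta\,\ind{\mathcal G^{\mathrm c}}]\bigr)^{1/\beta}\le C^{j+1}\exp\Bigl(-\frac c{2\beta v^2}\Bigr)\le\rho_0^j
\]
for large $d$, again because $v^2\beta\ell\to0$.

\emph{Step 3: Proof of (b).} The variable $x^\T Z^jy$ has mean zero, because the law of $Z$ is invariant under multiplication by a complex number of modulus one. Let $E=\sum_{i<j}Z^{j-1-i}yx^\T Z^i$. By \eqref{eq:Ga}, the gradient of $x^\T Z^jy$ with respect to $(g,g')$ has norm
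\[
 \Bigl(\sum_a|\tr(G_aE)|^2\Bigr)^{1/2}\le v\sum_{i<j}\|Z^i\|\,\|Z^{j-1-i}\|.
\]
The Maurey--Pisier inequality \cite{Pis} states that $\|f-\E f\|_{L^\beta}\le C\sqrt\beta\,\|\nabla f\|_{L^\beta}$ for smooth functions $f$ of a standard Gaussian vector. Apply it to the real and imaginary parts. Then use Cauchy--Schwarz and part (a) with exponent $2\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Part (a).} The identity $\E W=M^\ell$ follows from independence. By Lemma~\ref{lem:isometry}, it remains to prove that
\begin{equation}\label{eq:gaussbound}
 \E\|(M+Z)^\ell\|_\F^2\le C(\|M\|^{2\ell}+d\rho^{2\ell}).
\end{equation}
Fix $\rho_0\in(\sqrt\nu,\rho)$, and let $\mu=\max\{\|M\|,\rho\}$ and $\beta=2\ell+4$. Let $Q$ be the orthogonal projection onto the range of $M$. Its rank is bounded, and so is $j(\rho_0/\rho)^j$. Lemma~\ref{lem:powers}(b) therefore gives
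\[
 (\E\|QZ^jQ\|^\beta)^{1/\beta}\le\eta\mu^j\quad\text{for }1\le j\le\ell,\qquad\text{where}\quad\eta=C\sqrt\ell\,v.
\]

Expand $(M+Z)^\ell$ into words in $M$ and $Z$. The word $Z^\ell$ satisfies $\E\|Z^\ell\|_\F^2\le Cd\rho^{2\ell}$. Every other word has the form
\[
 Z^aM^{i_0}Z^{j_1}M^{i_1}\cdots Z^{j_h}M^{i_h}Z^{a'},
\]
where $a,a',h\ge0$ and all other exponents are positive. Its Frobenius norm is at most
\[
 \sqrt{\rank(M)}\;\mu^{i_0+\dots+i_h}\,\|Z^a\|\,\|Z^{a'}\|\prod_{k=1}^h\|QZ^{j_k}Q\|.
\]
There are at most $\beta/2$ random factors. By H\"older's inequality, the $L^2$ norm of this expression is at most $C\mu^\ell(\rho_0/\rho)^{a+a'}\eta^h$. For given $a,a',h$ there are at most $\ell^{2h}$ words, and $\ell^2\eta\to0$ by the assumption on $v$. The sum over $a,a',h$ is thus at most $C\mu^\ell$. This proves \eqref{eq:gaussbound}.

\paragraph{Part (b).} Draw $\ell$ disjoint groups of $m_0=\lfloor m/\ell\rfloor$ indices from $[m]$ uniformly at random. Let $\bar A_k$ be $m/m_0$ times the sum of the $A_i$ in group $k$, and set $W'=\Sym(\bar A_1,\dots,\bar A_\ell)$. By multilinearity, $\E[W'\mid A_1,\dots,A_m]=W$.

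Given the groups, the $\bar A_k$ are independent, with mean $M$ and covariance $(m/m_0)\sum_aG_a\otimes G_a$. Since $m/m_0\le2\ell$ and $\ell^j\le\e^\ell(\ell)_j$, the orthogonal expansion used for Lemma~\ref{lem:isometry} gives
\[
 \E\|W'\|_\F^2=\sum_{j=0}^\ell\binom\ell j\Bigl(\frac m{m_0}\Bigr)^j\omega_j\le(2\e)^\ell\,\E\|(M+Z)^\ell\|_\F^2.
\]
Let $\hat W$ be the average of $W'$ over $6^\ell d$ independent draws of the groups. The error bound then follows from \eqref{eq:gaussbound}.

To compute $W'$, set $H_\emptyset=I$ and $H_{\mathcal I}=\sum_{k\in\mathcal I}\bar A_kH_{\mathcal I\setminus\{k\}}$ for nonempty $\mathcal I\subseteq[\ell]$. Then $W'=H_{[\ell]}/\ell!$, at a cost of at most $\ell2^\ell$ matrix products. Since $\ell=O(\ln d)$, the total cost is $m\,d^{O(1)}$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The algorithm}

Fix a computable enumeration of all filters with rational entries. In round $R=1,2,\dots$, the algorithm does the following.
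\begin{enumerate}
 \item For each of the first $R$ filters, and each $\ell=2\lceil a\ln n\rceil$ with $a\in[R]$, it computes $\hat W$ from the matrices \eqref{eq:A}.
 \item For each $\hat W$, it takes orthonormal eigenvectors $y\in\R^n\otimes\R^r$ for the $R$ largest eigenvalues. For each of these it forms the sets
 \begin{equation}\label{eq:candidates}
  \cU=\{x\in[n]:\sqrt n\,y_{x,j}\ge i/L\}\quad\text{for}\quad j\in[r],\ L\in[R],\ i\in\mathbb Z\cap[-L^2,L^2].
 \end{equation}
 \item If one of these sets has $\hat\cE(\cU)\ge1/R$, it returns that set and stops.
\end{enumerate}
If it ever reaches a value of $\ell$ with $\ell^2>m$, it returns the empty set.

For the analysis, fix a filter $w$ as in \eqref{eq:goodfilter}. Choose $\nu,\rho$ and $\epsilon>0$ such that
\[
 \nu(w)<\nu<(1+\epsilon)^2\nu<\rho^2<\mu(w)^2.
\]
Write $\mu_n=\|M\|$, which tends to $\mu(w)$. Fix an integer $a$ so large that $\ell=2\lceil a\ln n\rceil$ satisfies
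\begin{equation}\label{eq:ell}
 d^2\rho^{2\ell}=o(\mu_n^{2\ell}).
\end{equation}
By Lemma~\ref{lem:moments}, Theorem~\ref{thm:general} applies. Let $u$ be a unit eigenvector of $M$ with eigenvalue $\pm\mu_n$. From $u=\pm Mu/\mu_n$ we see that $\cJ u=u$, and that the entries of $u$ are $O(n^{-1/2})$.

\subsection{Concentration}

Theorem~\ref{thm:general} gives bounds in expectation. The next lemma turns them into bounds that hold with high probability.

\begin{lemma}\label{lem:concentration}
There is a constant $\mathfrak w\ge1$ such that with probability $1-o(1)$,
\[
 \|\hat W\|_\F\le\mathfrak w\mu_n^\ell\qquad\text{and}\qquad u^\T\hat Wu\ge\tfrac12\mu_n^\ell.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation.} Apply Theorem~\ref{thm:general}(a) to the matrices $\E A_i+(1+\epsilon)\tilde A_i$. This multiplies $\cS$ by $(1+\epsilon)^2$ and $W^{(j)}$ by $(1+\epsilon)^j$. By orthogonality and \eqref{eq:ell},
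\[
 \sum_{j=0}^\ell(1+\epsilon)^{2j}\,\E\|W^{(j)}\|_\F^2\le C_1\mu_n^{2\ell}
\]
for a constant $C_1$. Fix an integer $j_0$, and let $V=\mu_n^{-\ell}\sum_{j\le j_0}W^{(j)}$. Recall that $\ell$ is even. We have
\begin{equation}\label{eq:truncation}
 \E\|V\|_\F^2\le C_1,\qquad\E[u^\T Vu]=1,\qquad\E\|\mu_n^{-\ell}W-V\|_\F^2\le C_1(1+\epsilon)^{-2j_0}.
\end{equation}

\emph{Step 2: Resampling one block.} Let $V'$ be obtained from $V$ by replacing $A_1$ with an independent copy $A_1'$. Write $|H|$ for the matrix of absolute values of the entries of $H$. Write $|H|_1$ for their sum and $|H|_\infty$ for their maximum. Let $\Delta$ be one plus the largest row sum of the symmetric matrix $|\tilde A_1'|+\sum_i|\tilde A_i|$.

The row sums of $|\cJ|$ are at most $2$, and those of $|M|$ are bounded. It follows that $|\tilde A_i|_1\le Cb$. It also follows that $\Delta$ is at most $Cb$ times the largest number of blocks that visit any one state. For a given state, the number of such blocks is binomial with bounded mean. Every fixed moment of $\Delta$ is therefore at most $(\ln n)^{O(1)}$.

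For $k\ge1$, we have $|(M/\mu_n)^k|_\infty\le C/n$ uniformly in $k$. For $k=1$ this is Lemma~\ref{lem:moments}(a). For $k\ge2$, write $M^k=MM^{k-2}M$ and use that the rows of $M$ have Euclidean norm $O(n^{-1/2})$. In particular, $|(M/\mu_n)^k|$ has bounded row and column sums.

By \eqref{eq:Wj}, $V$ is a linear combination, with bounded coefficients, of $O(\ell^{j_0})$ expressions
\[
 \sum_{i_1,\dots,i_j\text{ distinct}}(M/\mu_n)^{k_0}\tilde A_{i_1}(M/\mu_n)^{k_1}\cdots\tilde A_{i_j}(M/\mu_n)^{k_j}\qquad\text{with}\quad j\le j_0.
\]
Once $\ell>j_0$, at least one exponent in each expression is positive. Take absolute values entrywise and drop the requirement that the indices be distinct. Multiplication by a nonnegative matrix with row and column sums at most $\Delta$ increases $|\cdot|_1$ and $|\cdot|_\infty$ by a factor of at most $\Delta$. Every term of $V-V'$ contains $\tilde A_1$ or $\tilde A_1'$. Thus
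\[
 |V|_\infty+|V'|_\infty\le\frac{C(\ell\Delta)^{j_0}}n\qquad\text{and}\qquad|V-V'|_1\le Cb(\ell\Delta)^{j_0},
\]
where $C$ may depend on $j_0$. Resampling one block therefore changes $\|V\|_\F^2$ and $u^\T Vu$ by at most $Cb(\ell\Delta)^{2j_0}/n$. By the Efron--Stein inequality, both have variance at most $m(\ln n)^{O(1)}/n^2=o(1)$.

\emph{Step 3: Conclusion.} With probability $1-o(1)$ we now have $\|V\|_\F\le\sqrt{C_1}+1$ and $u^\T Vu\ge3/4$. Theorem~\ref{thm:general}(b) gives $\|\hat W-W\|_\F=o_\PP(\mu_n^\ell)$. By \eqref{eq:truncation} and Markov's inequality,
\[
 \limsup_{n\to\infty}\PP\bigl[\|\mu_n^{-\ell}\hat W-V\|_\F>\tfrac14\bigr]\le64C_1(1+\epsilon)^{-2j_0}.
\]
The constant $C_1$ does not depend on $j_0$. Take $\mathfrak w=\sqrt{C_1}+2$ and let $j_0\to\infty$.
\end{proof}

\subsection{Proof of part (a)}

\paragraph{A correlated eigenvector.} Work on the event of Lemma~\ref{lem:concentration}. At most $16\mathfrak w^2$ eigenvalues of $\mu_n^{-\ell}\hat W$ exceed $1/4$, and none exceeds $\mathfrak w$. The remaining eigenvalues contribute at most $1/4$ to $\mu_n^{-\ell}u^\T\hat Wu$. One of the $\lceil16\mathfrak w^2\rceil$ leading eigenvectors $y$ therefore satisfies $\langle y,u\rangle^2\ge1/(64\mathfrak w^3)$.

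Consequently, for some $j\in[r]$, the functions $g(x)=\sqrt n\,y_{x,j}$ and $h(x)=\sqrt n\,u_{x,j}$ satisfy
\[
 \Bigl|\frac1n\sum_xg(x)h(x)\Bigr|\ge c_1,\qquad\frac1n\sum_xg(x)^2\le1,\qquad\max_x|h(x)|\le C_2,\qquad\sum_xh(x)=0,
\]
where $c_1,C_2>0$ are constants.

\paragraph{A correlated set.} Fix an integer $L\ge4C_2/c_1$, and let
\[
 g_L=-L+\frac1L\sum_{i=-L^2+1}^{L^2}\ind{g\ge i/L}.
\]
This function clips $g$ to $[-L,L]$ and rounds it down to a multiple of $1/L$. Thus $|g-g_L|\le(1+g^2)/L$, which gives $|n^{-1}\sum_xg_L(x)h(x)|\ge c_1/2$. One of the sets $\cU$ in \eqref{eq:candidates} therefore satisfies $|n^{-1}\sum_{x\in\cU}h(x)|\ge c_1/(4L)$.

Let $z=n^{-1/2}f_\cU\otimes e_j$, so that $|\langle u,z\rangle|\ge c_1/(4L)$. Using \eqref{eq:M}, $Jf_\cU=f_\cU$ and Lemma~\ref{lem:P}, we obtain
\[
 \frac{c_1\mu_n}{4L}\le\|Mz\|\le\frac C{\sqrt n}\bigl(\|Pf_\cU\|+\|P^*f_\cU\|\bigr)+o(1)\le C\sqrt{\cE(\cU)}+o(1).
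\]
Hence $\cE(\cU)\ge c_2$ for a constant $c_2>0$.

\paragraph{Termination.} Choose a constant $R_0\ge2/c_2$ so large that round $R_0$ includes the filter $w$, the integers $a$ and $L$, and the $\lceil16\mathfrak w^2\rceil$ leading eigenvectors. The first $R_0$ rounds involve a bounded number of candidate sets, all of which are independent of the validation blocks. Lemma~\ref{lem:score} thus applies to all of them at once.

With probability $1-o(1)$, the algorithm therefore stops by round $R_0$, and its output satisfies
\begin{equation}\label{eq:output}
 \cE(\hat\cU)\ge\frac1{2R_0}.
\end{equation}
By \eqref{eq:Esep}, $\sep(\hat\cU)\ge(6R_0)^{-1/2}$. The first $R_0$ rounds take $n^{O(1)}$ operations by Theorem~\ref{thm:general}(b). \hfill$\Box$

\medskip
The proof of \eqref{eq:output} used the chain only through Lemma~\ref{lem:P}. That conclusion thus holds for all low-rank chains with the properties listed there, including chains with overlapping clusters.

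\subsection{Proof of part (b)}

Take $f_n=\tr W$, which has degree at most $2\ell$. For independent blocks, its mean is $\tr M^\ell\ge\mu_n^\ell$. Deterministically, $|f_n|\le d(Cmb)^\ell=\e^{O(\ln^2n)}$. By \eqref{eq:TV}, the mean under the true law of the path is therefore at least $(1-o(1))\mu_n^\ell$.

Under $\QQ$ the blocks are exactly independent and $M=0$. Lemma~\ref{lem:moments} and Theorem~\ref{thm:general}(a) give $\E_\QQ[f_n^2]\le d\,\E_\QQ\|W\|_\F^2\le Cd^2\rho^{2\ell}$. The claim follows from \eqref{eq:ell}. \hfill$\Box$

\section{Proof of Proposition~\ref{prop:lower}}\label{sec:lower}

\subsection{The second moment of the likelihood ratio}

Let $\hat\alpha_k=|\cV_k|/n$. Given $\sigma$, the likelihood ratio of the path with respect to $\QQ$ is
\begin{equation}\label{eq:L}
 L_\sigma=\E_S\prod_{t=0}^{T_n}\frac{\ind{\sigma(X_t)=S_t}}{\hat\alpha_{S_t}},
\end{equation}
where $\E_S$ averages over a stationary chain with transition matrix $p$. The likelihood ratio of $\PP$ is $\bar L=\E_\sigma L_\sigma$.

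For two assignments $\sigma,\sigma'$, define
\[
 \gamma_{kl}=\frac1n\bigl|\{x:\sigma(x)=k,\ \sigma'(x)=l\}\bigr|
 \qquad\text{and}\qquad
 \xi(k,l)=\frac{\gamma_{kl}}{\hat\alpha_k\hat\alpha_l}-1.
\]
If $S'$ is an independent copy of $S$, then
\begin{equation}\label{eq:Phi}
 \E_\QQ[L_\sigma L_{\sigma'}]=\Phi(\xi),\qquad\text{where}\quad\Phi(\xi)=\E_{S,S'}\prod_{t=0}^{T_n}\bigl(1+\xi(S_t,S_t')\bigr).
\end{equation}

For functions on $[K]^2$, we write $\|\cdot\|$ for the norm of $L^2(\pi\otimes\pi)$. Note that $\|\cdot\|_\infty\le\|\cdot\|/\alpha_{\min}$. The rows and columns of $\xi$ have mean zero under $\hat\alpha=\pi+O(1/n)$. Hence
\begin{equation}\label{eq:xi0}
 \xi=\xi^\circ+O(\|\xi\|/n),\qquad\text{where}\quad\xi^\circ(k,l)=\phi(k)^\T\Omega\phi(l)\quad\text{and}\quad\|\Omega\|_\F=\|\xi^\circ\|\le\|\xi\|.
\end{equation}
Here $\xi^\circ$ is the orthogonal projection of $\xi$ onto the functions of this form. The transition operator $p\otimes p$ of $(S,S')$ acts on such functions by $\Omega\mapsto q\Omega q^\T$.

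Now let $\sigma,\sigma'$ be independent and uniform. A table $\gamma$ then has probability $\prod_k(|\cV_k|!)^2/(n!\prod_{k,l}(n\gamma_{kl})!)$, and there are $n^{O(1)}$ tables. By Stirling's formula,
\begin{equation}\label{eq:table}
 \PP[\gamma]\le n^{O(1)}\e^{-n\mathcal H(\gamma)},\qquad\text{where}\quad\mathcal H(\gamma)=\sum_{k,l}\gamma_{kl}\ln\frac{\gamma_{kl}}{\hat\alpha_k\hat\alpha_l}.
\end{equation}
For $x\ge-1$ we have $(1+x)\ln(1+x)-x\ge x^2/(2\max\{1,1+x\})$. Since $1+\xi\le1/\hat\alpha_{\min}$, this gives
\begin{equation}\label{eq:entropy}
 \mathcal H(\gamma)\ge\bigl(\tfrac12\alpha_{\min}-o(1)\bigr)\|\xi\|^2.
\end{equation}
If $\|\xi\|\le\delta$ for a small constant $\delta$, then all $\gamma_{kl}$ are bounded away from zero. Stirling's formula then gives the finer bound
\begin{equation}\label{eq:local}
 \PP[\gamma]\le Cn^{-(K-1)^2/2}\exp\bigl(-n(\tfrac12-C\delta)\|\xi\|^2\bigr).
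\end{equation}

\subsection{Proof of parts (a) and (b)}

\begin{lemma}\label{lem:criterion}
Suppose that $\E_{\sigma,\sigma'}[\Phi(\xi)\ind{\|\xi\|>\epsilon}]\to0$ for every $\epsilon>0$. Then every estimator satisfies $\sep(\hat\cU)=o_\PP(1)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the true assignment, and draw $\sigma'$ from the posterior distribution given the path $X$. The triple $(\sigma,\sigma',X)$ has density $L_\sigma L_{\sigma'}/\bar L$ with respect to the product of two uniform laws and $\QQ$. For every $\eta>0$ we have $\PP[\bar L<\eta]\le\eta$. By \eqref{eq:Phi}, the probability that $\|\xi\|>\epsilon$ for this triple is thus at most
\[
 \eta+\eta^{-1}\E_{\sigma,\sigma'}[\Phi(\xi)\ind{\|\xi\|>\epsilon}].
\]
Hence $\xi\to0$ in probability.

Fix $k$, let $z(x)=\ind{\sigma(x)=k}-\hat\alpha_k$, and define $z'$ from $\sigma'$ in the same way. Given $X$, these two vectors are i.i.d. By Cauchy--Schwarz,
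\[
 \frac1{n^2}\E\Bigl[\Bigl(\sum_{x\in\hat\cU}z(x)\Bigr)^2\Bigr]\le\frac1n\E\bigl\|\E[zz^\T\mid X]\bigr\|_\F\le\frac1n\bigl(\E\langle z,z'\rangle^2\bigr)^{1/2}=\hat\alpha_k^2\bigl(\E[\xi(k,k)^2]\bigr)^{1/2}.
\]
The right-hand side tends to zero because $\xi$ is bounded. Therefore $|\hat\cU\cap\cV_k|/|\cV_k|=|\hat\cU|/n+o_\PP(1)$ for every $k$.
\end{proof}

\paragraph{Part (a).} Let $\psi=\sum_{\tau\ge1}(p\otimes p)^\tau\xi^\circ$ and $\chi=2\|\xi^\circ\|_\infty\|\psi\|_\infty$. We claim that
\begin{equation}\label{eq:lyapunov}
 \Phi(\xi)\le3(1+\chi+C/n)^{T_n+1}.
\end{equation}
If $\|\psi\|_\infty>1/2$, then each factor in \eqref{eq:Phi} is at most $1+\chi+C/n$, and the claim follows. Otherwise $1/2\le1+\psi\le3/2$, and
\[
 (p\otimes p)\bigl[(1+\xi)(1+\psi)\bigr]=1+\psi+(p\otimes p)[\xi^\circ\psi]+O(1/n)\le(1+\chi+C/n)(1+\psi).
\]
Since $1+\xi\ge0$, we can iterate this inequality $T_n+1$ times. This gives \eqref{eq:lyapunov}.

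Next, observe that $\sum_{\tau\ge1}\|q^\tau\|^2\le\frac12\tr\cK(I)\le K/(2\lambda_*)$. It follows that $\|\psi\|\le K\|\xi\|/(2\lambda_*)$, and so $\chi\le K\|\xi\|^2/(\alpha_{\min}^2\lambda_*)$. Combining this with \eqref{eq:table}, \eqref{eq:entropy} and \eqref{eq:lyapunov}, we find that
\[
 \PP[\gamma]\,\Phi(\xi)\le n^{O(1)}\exp\Bigl(-n\|\xi\|^2\Bigl(\frac{\alpha_{\min}}2-\frac{K\lambda}{\alpha_{\min}^2\lambda_*}-o(1)\Bigr)\Bigr).
\]
By the assumption on $\lambda$, this is exponentially small when $\|\xi\|>\epsilon$. Apply Lemma~\ref{lem:criterion}.

\paragraph{Part (b).} Here $q=\theta$ is a scalar, $\phi$ takes the values $\pm1$, and $\lambda_*$ is given by \eqref{eq:reversible}. Label the clusters so that $|\cV_1|\ge|\cV_2|$. Then $\gamma_{22}\le\gamma_{11}$ and $\gamma_{21}=\gamma_{12}$. With $x=(\gamma_{11}-\gamma_{12})/\hat\alpha_1\in[-1,1]$, we have
\[
 0\le1+\xi(k,l)\le(1+C/n)\bigl(1+x\phi(k)\phi(l)\bigr)\qquad\text{and}\qquad\|\xi\|=|x|+o(1).
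\]
The signs $\phi(S_t)\phi(S_t')$ form a symmetric two-state chain with second eigenvalue $\theta^2$. Writing its transfer matrix in symmetric form gives
\[
 \Phi(\xi)\le C\,e_1^\T\begin{pmatrix}1&x\theta\\x\theta&\theta^2\end{pmatrix}^{T_n+1}e_1.
\]
This matrix is positive semidefinite. Its largest eigenvalue $\Lambda\ge1$ solves $(\Lambda-1)(\Lambda-\theta^2)=x^2\theta^2$, and so
\[
 \Lambda\le1+\frac{x^2\theta^2}{1-\theta^2}=1+\frac{x^2}{2\lambda_*}.
\]
For $\lambda\le\lambda_*$, it follows that $\Phi(\xi)\le\exp(nx^2/2+o(n))$. On the other hand,
\[
 \mathcal H(\gamma)=\frac{1+x}2\ln(1+x)+\frac{1-x}2\ln(1-x)+o(1)\ge\frac{x^2}2+\frac{x^4}{12}-o(1).
\]
All error terms are uniform in $\gamma$. Thus $\PP[\gamma]\,\Phi(\xi)\le\exp(-nx^4/12+o(n))$, and Lemma~\ref{lem:criterion} applies. \hfill$\Box$

\subsection{Proof of part (c)}

\paragraph{Step 1: Projecting the likelihood ratio.} Write each factor in \eqref{eq:L} as one plus a function of $X_t$ with mean zero under $\QQ$, and expand the product. Terms indexed by different sets of times are orthogonal. Those with more than $D$ times are orthogonal to every function of degree at most $D$. Let $\Phi_j(\xi)$ be the coefficient of $z^j$ in the polynomial $\Phi(z\xi)$. By Cauchy--Schwarz, every $f$ of degree at most $D$ satisfies
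\begin{equation}\label{eq:lowdegree}
 \E_\PP[f]^2\le\E_\QQ[f^2]\cdot\E_{\sigma,\sigma'}\Bigl[\sum_{j\le D}\Phi_j(\xi)\Bigr].
\end{equation}
We show that the last factor is bounded.

\paragraph{Step 2: Perturbing the transfer matrix.} The positive matrix $p\otimes p$ has a simple eigenvalue $1$, and its other eigenvalues have smaller modulus. For complex functions $\xi$ in a fixed neighborhood of zero, $(p\otimes p)\Diag(1+\xi)$ therefore has a dominant eigenvalue $\Lambda(\xi)$ that is analytic in $\xi$. Moreover, $|\Phi(\xi)|\le C|\Lambda(\xi)|^{T_n}$ in this neighborhood.

For real $\xi$, $\ln\Lambda(\xi)$ is the limiting cumulant generating function of $\sum_t\ln(1+\xi_t)$, where $\xi_t=\xi(S_t,S_t')$. Its Taylor expansion is thus
\[
 \ln\Lambda(\xi)=\E\xi_0-\tfrac12(\E\xi_0)^2+\sum_{\tau\ge1}\Cov[\xi_0,\xi_\tau]+O(\|\xi\|^3).
\]
By analyticity, the same polynomial gives the expansion for complex $\xi$. For the function $\xi^\circ$ in \eqref{eq:xi0}, the mean vanishes and the sum of covariances equals
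\[
 \sum_{\tau\ge1}\tr(\Omega^\T q_\tau\Omega q_\tau^\T)=\tfrac12\tr\bigl(\Omega^\T\cK(\Omega)\bigr).
\]
This is at most $\|\xi\|^2/(2\lambda_*)$ in absolute value. The correction in \eqref{eq:xi0} contributes only $O(1)$ after multiplication by $T_n$. For every sufficiently small $\delta>0$, we conclude that
\begin{equation}\label{eq:analytic}
 |\Phi(z\xi)|\le C\exp\Bigl(T_n\Bigl(\frac1{2\lambda_*}+C\delta\Bigr)|z|^2\|\xi\|^2\Bigr)\quad\text{for }z\in\mathbb C\text{ with }|z|\,\|\xi\|\le\delta.
\end{equation}
The constants here and in \eqref{eq:local} do not depend on $\delta$.

\paragraph{Step 3: Small overlaps.} Fix $\kappa\in(\lambda/\lambda_*,1)$, and then fix $\delta$ sufficiently small. If $\|\xi\|\le\delta/2$, then Cauchy's estimate on the circle $|z|=1+\delta$ and \eqref{eq:analytic} give $\sum_j|\Phi_j(\xi)|\le C\exp(\kappa n\|\xi\|^2/2)$. By \eqref{eq:local}, these tables contribute at most
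\[
 Cn^{-(K-1)^2/2}\sum_\gamma\exp\bigl(-\tfrac14(1-\kappa)n\|\xi\|^2\bigr)
\]
to the expectation in \eqref{eq:lowdegree}. A table is determined by $(K-1)^2$ entries, each in $n^{-1}\mathbb Z$. The Gaussian sum is therefore $O(n^{(K-1)^2/2})$, and the contribution is $O(1)$.

\paragraph{Step 4: Large overlaps.} By \eqref{eq:table} and \eqref{eq:entropy}, there is a constant $c_0>0$ such that $\PP[\|\xi\|>\delta/2]\le\e^{-3c_0n}$ for large $n$. Since $\|\xi\|$ is bounded, \eqref{eq:analytic} provides a constant $z_0\in(0,1)$ such that $|\Phi(z\xi)|\le C\e^{c_0n}$ for every table and all $|z|=z_0$. Cauchy's estimate gives
\[
 \sum_{j\le D}|\Phi_j(\xi)|\le C(D+1)z_0^{-D}\e^{c_0n}.
\]
For $D\le c_0n/\ln(1/z_0)$, these tables thus contribute $o(1)$. This completes the proof. \hfill$\Box$

\appendix

\section{Proof of Lemma~\ref{lem:moments}}\label{app}

Call a pair of times $(s,t)$ in the first block \emph{active} if $w_{t-s}\ne0$. Active pairs have $s\ne t$. Each time belongs to a bounded number of them, so there are $O(b)$ in total. Let $\cS_B$ and $v_B$ be defined as in \eqref{eq:parameters}, with $B_1$ in place of $A_1$. Then
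\begin{equation}\label{eq:SB}
 \cS(H)=\cJ\,\cS_B(\cJ H\cJ)\,\cJ\qquad\text{and}\qquad v\le v_B.
\end{equation}

\subsection{Part (a)}

For $\tau\ge1$ we have $\E[e_{X_0}e_{X_\tau}^\T]=\Diag(\Pi)P^\tau$. Hence $M$ is the sum of
\[
 m\sum_{\tau\ge1}(b-\tau)\,J\Diag(\Pi)P^\tau J\otimes w_\tau
\]
and its transpose. Only finitely many terms are nonzero. By Lemma~\ref{lem:P}, each has bounded rank and entries $O(mb/n^2)=O(1/n)$. Equation \eqref{eq:M} follows from $n\Diag(\Pi)=I+o(1)$, $P^*=P^\T+o(1)$ and $mb/n\to\lambda$.

Because $P\mathbf1=\mathbf1$, we have $JP=JPJ$. Thus $JP^\tau J=(JPJ)^\tau=\Psi q^\tau\Psi^\T+o(1)$, and
\[
 M=\lambda(\Psi\otimes I)\Bigl(\sum_{\tau\ne0}q_\tau\otimes w_\tau\Bigr)(\Psi\otimes I)^\T+o(1).
\]
Since $\Psi^\T\Psi\to I$, this gives $\|M\|\to\mu(w)$.

\subsection{Part (b)}

View $H$ as an $n\times n$ array of $r\times r$ matrices $H_{x,y}$. By Cauchy--Schwarz and \eqref{eq:density},
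\[
 \E[\tr(HB_1)^2]\le Cb\sum_{(s,t)\text{ active}}\E\|H_{X_t,X_s}\|_\F^2\le\frac{Cb^2}{n^2}\|H\|_\F^2.
\]
Multiplying by $m=O(n/b)$ gives $v^2\le v_B^2=O(b/n)$.

\subsection{Part (c)}

\paragraph{Step 1: Matrices of bounded Frobenius norm are negligible.} Let $G_a$ be as in \eqref{eq:Ga}. For unit vectors $x,y$, let $\Gamma_x$ and $\Gamma_y$ be the matrices with columns $G_ax$ and $G_ay$. Then $x^\T\cS(E)y=\tr(\Gamma_x^\T E\Gamma_y)$. Moreover, $\|\Gamma_x\|_\F^2\le\|\cS(I)\|$ and $\|\Gamma_y\|\le v$. Therefore
\begin{equation}\label{eq:smoothing}
 \|\cS(E)\|\le v\,\|\cS(I)\|^{1/2}\,\|E\|_\F
 \qquad\text{and}\qquad
 \|\cS(E)\|\le\|\cS(I)\|\,\|E\|.
\end{equation}
The same inequalities hold for $\cS_B$ and $v_B$.

\paragraph{Step 2: One application of $\cS$.} For $h\in\R^{r\times r}$, let $\mathcal L(h)=\lambda\sum_\tau w_\tau hw_\tau^\T$. We claim that for fixed $h$,
\begin{equation}\label{eq:onestep}
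 \cS(I\otimes h)=I\otimes\mathcal L(h)+E+o(1)\qquad\text{with}\quad\|E\|_\F\le C\|h\|,
\end{equation}
where $C$ does not depend on $h$.

We first prove this for $\cS_B$. The $(x,y)$ entry of $m\,\E[B_1(I\otimes h)B_1]$ is the $r\times r$ matrix
\[
 m\sum_{(s,t),\,(t',s')\text{ active}}\PP[X_s=x,\ X_t=X_{t'},\ X_{s'}=y]\;w_{t-s}\,h\,w_{s'-t'}.
\]
We split this sum into four parts and use \eqref{eq:density}.
\begin{enumerate}[label=(\roman*)]
 \item If $t=t'$ and $s=s'$, the terms add up to $\ind{x=y}\,m\Pi_x\sum_\tau(b-|\tau|)w_\tau hw_\tau^\T$. Together they contribute $I\otimes\mathcal L(h)+o(1)$.
 \item If $t=t'$ and $s\ne s'$, there are $O(b)$ terms. Each has probability $O(n^{-2})$.
 \item If $t\ne t'$ and the four times are not all distinct, there are $O(b)$ terms. The event $\{X_s=x,\ X_t=X_{t'}\}$ has probability $O(n^{-2})$, whether or not $s=t'$.
 \item If the four times are distinct, there are $O(b^2)$ terms. Each has probability $O(n^{-3})$.
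\end{enumerate}
Parts (ii)--(iv) give a matrix with entries $O(\|h\|/n)$, and so with Frobenius norm $O(\|h\|)$. The centering term $m\,\E[B_1](I\otimes h)\E[B_1]$ has norm $O(mb^2/n^2)=o(1)$. This proves \eqref{eq:onestep} for $\cS_B$. In particular, $\|\cS_B(I)\|=O(1)$.

Now use \eqref{eq:SB}. The matrices $\cJ(I\otimes h)\cJ$ and $I\otimes h$ differ by a matrix of Frobenius norm $\|h\|_\F$. By \eqref{eq:smoothing} and part (b), the inner projections therefore contribute $o(1)$. The outer projections change $I\otimes\mathcal L(h)$ by a matrix of Frobenius norm $O(\|h\|)$, and they do not increase the two error terms. This proves \eqref{eq:onestep}.

\paragraph{Step 3: Iteration.} By \eqref{eq:smoothing}, a further application of $\cS$ turns both error terms in \eqref{eq:onestep} into $o(1)$. By induction, for every fixed $j\ge1$,
\[
 \cS^j(I)=I\otimes\mathcal L^j(I)+E_j+o(1)\qquad\text{with}\quad\|E_j\|_\F\le C\|\mathcal L^{j-1}(I)\|.
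\]
The map $\mathcal L$ has norm $\nu(w)>0$ with respect to the Frobenius norm, so that $\|\mathcal L^j(I)\|\le\sqrt r\,\nu(w)^j$. Hence $\limsup_n\|\cS^j(I)\|\le C\nu(w)^j$, with $C$ independent of $j$.

Given $\nu>\nu(w)$, we can thus fix $j_1$ such that $\|\cS^{j_1}(I)\|\le\nu^{j_1}$ for all large $n$. Since $\cS$ preserves the positive semidefinite order, $\|\cS^{i+j}(I)\|\le\|\cS^i(I)\|\,\|\cS^j(I)\|$. Part (c) follows by dividing $j$ by $j_1$ with remainder.

Finally, the proofs of (b) and (c) used only \eqref{eq:density} and $\Pi_x=1/n+O(n^{-2})$. Both hold under $\QQ$. Under $\QQ$ we also have $\E[e_{X_s}e_{X_t}^\T]=\mathbf1\mathbf1^\T/n^2$ for $s\neq t$, and so $M=0$. \hfill$\Box$

\end{document}
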